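# Holomorphic Pontryagin duality for complex Lie groups and compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the bidual, in Akbarov's holomorphic duality, of every complex Lie group with countably many components. It is the quotient of the group by the common kernel of its holomorphic Banach space representations. This proves both of Aristov's conjectures on holomorphic reflexivity, without their hypothesis of compact generation. We also establish the duality for all second countable compact quantum groups. For the Drinfeld–Jimbo quantum groups we establish it for all |q| ≠ 1 and almost all |q| = 1.

## 1. Introduction

Algebras and homomorphisms are unital and over ℂ. Lie groups have countably many components.

The *Arens–Michael envelope* of an algebra with a locally convex topology is its completion with respect to all continuous submultiplicative seminorms. Let A be a nuclear Fréchet Arens–Michael Hopf algebra. Its strong dual A′ and the envelope A^• of A′ are Hopf algebras for the completed projective tensor product ⊗̂ ([BFGP], [P, Proposition 6.7]). Write A^•• for the envelope of the strong dual of A^•.

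We call A and A^• *holomorphically reflexive* if the canonical map A^•• → A is an isomorphism. Equivalently, the envelope map A′ → A^• has a transpose (A^•)′ → A that is again an envelope. When A^• is a Fréchet space, this is Aristov's formulation [Ar2, Definition 1.2] of Akbarov's definition [Ak1].

For a compactly generated abelian Stein group G, Akbarov showed that 𝒪(G)^• = 𝒪(Hom(G, ℂ^×)). Holomorphic reflexivity therefore extends Pontryagin duality within a category of genuine Hopf algebras. The basic problem is to determine which groups and quantum groups it covers.

### Previous results

Akbarov [Ak1] proved reflexivity for compactly generated abelian Stein groups, finitely generated discrete groups, GLₙ(ℂ), and the quantum group "az+b". He also claimed it for compactly generated groups with algebraic identity component.

Aristov [Ar2] disproved that claim. Using the structure theory of [Ar1], he proved that for a Stein group with finitely many components, 𝒪(G) is reflexive if and only if G is linear. He also obtained sufficient conditions and examples with infinitely many components.

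Let N(G) be the intersection of the kernels of all holomorphic representations of G on Banach spaces. Aristov showed that N(G) = {e} is necessary for the reflexivity of a compactly generated Stein group. For compactly generated G he conjectured the following [Ar2, Conjectures 1.5 and 1.6]:

1. If G is Stein and N(G) = {e}, then 𝒪(G) is holomorphically reflexive.
2. The Hopf algebra 𝒪(G)^• is always holomorphically reflexive.

Akbarov [Ak2] calls the first problem "apparently very difficult" and treats countable discrete groups in a variant of the theory. Locally finite and profinite groups are treated in [Ar3]. To my knowledge both conjectures have remained open.

### New results

A *weight* on G is a locally bounded function ω: G → [1,∞) with ω(xy) ≤ ω(x)ω(y). Put

$$U_\omega=\{f\in\mathcal O(G): |f|\le\omega\},\qquad \mathcal O_{\exp}(G)=\bigcup_\omega U_\omega .$$

A linear map on 𝒪_exp(G) is *bounded* if it is bounded on every U_ω.

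**Theorem A.** *Let G be a complex Lie group and N = N(G).*

*(a) N is a connected closed normal complex subgroup, and G/N is Stein. The algebra 𝒪_exp(G) descends to a dense subalgebra of 𝒪(G/N).*

*(b) Every bounded homomorphism from 𝒪_exp(G) to a Banach algebra extends uniquely to a continuous homomorphism on 𝒪(G/N). The bounded characters are the evaluations at points of G/N.*

*(c) 𝒪(G)^• = 𝒪(G/N)^• and 𝒪(G)^•• = 𝒪(G/N). In particular, 𝒪(G)^• is holomorphically reflexive.*

For connected G, the connectedness of N is due to Aristov [Ar4].

**Theorem B.** *For a Stein group G the following are equivalent.*

*(i) 𝒪(G) is holomorphically reflexive.*

*(ii) N(G) = {e}.*

*(iii) G has a holomorphic representation on a Hilbert space that is a homeomorphism onto a norm-closed subgroup of the group of invertible operators.*

*(iv) G has a holomorphic Banach space representation with injective differential.*

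*(v) There are a weight ω and a continuous plurisubharmonic function φ ≤ log ω on G that is strictly plurisubharmonic near e.*

If G is compactly generated with word length ℓ, the bound in (v) says φ ≤ C(1+ℓ). Theorems B and A(c) prove the two conjectures.

For a Hopf algebra H of at most countable dimension, the full dual H\* is a nuclear Fréchet Arens–Michael Hopf algebra. Its holomorphic dual is Ĥ, the completion of H with respect to all submultiplicative seminorms.

**Theorem C.** *Let H be a Hopf algebra of at most countable dimension. Suppose H has a nonzero left integral that is dominated by a submultiplicative seminorm. Then H\* and Ĥ are holomorphically reflexive. This applies to:*

*(a) the Hopf algebra of matrix coefficients of every second countable compact quantum group;*

*(b) the quantized function algebra ℂ_q[G] of every simply connected simple complex group G, for every q ∈ ℂ^× with inf_{j≥1} |1−q^j|^{1/j} > 0.*

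The condition in (b) holds for all |q| ≠ 1 and, by the Borel–Cantelli lemma, for almost all |q| = 1.

Countability cannot be dropped from Theorems A and B. Every weight on the discrete group S of all permutations of ℕ is bounded [B]. So the envelope of ℂ[S] is ℓ¹(S), and the bidual is ℓ^∞(S) rather than ℂ^S.

### Method

The proof of Theorem A needs no explicit description of 𝒪_exp(G). Hörmander's estimate produces a function that decays relative to a plurisubharmonic weight. A character is invertible under convolution, so it cannot kill all translates of this function. Skoda's division theorem then shows that it is a point evaluation. Finally, a convolution logarithm takes us from characters to arbitrary Banach algebras. The use of L² estimates for algebras with growth conditions goes back to Hörmander [H].

## 2. Weights and convolution

Let n = dim G. Let dx be the left Haar measure defined by a left-invariant holomorphic n-form.

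Products of weights are weights, as are x ↦ ω(x⁻¹) and Cω for C ≥ 1. The upper semicontinuous regularization of a weight is a weight that majorizes it. We may therefore take all weights appearing in integrals to be Borel.

For a Banach space X, let E_ω(X) be the Banach space of holomorphic maps F: G → X with

$$\|F\|_\omega=\sup_x\|F(x)\|/\omega(x)<\infty .$$

Put E(X) = ⋃_ω E_ω(X), E_ω = E_ω(ℂ) and E = E(ℂ) = 𝒪_exp(G). These spaces are invariant under left and right translations.

Following [Ak1], put ω^♭(x) = sup{|f(x)| : f ∈ U_ω}. Since U_ω is compact in 𝒪(G), the function log ω^♭ is continuous and plurisubharmonic (psh).

For f ∈ U_ω we have f(x·)/ω(x) ∈ U_ω, so |f(xy)| ≤ ω(x)ω^♭(y). Thus f(·y)/ω^♭(y) ∈ U_ω, and |f(xy)| ≤ ω^♭(x)ω^♭(y). Hence ω^♭ is a weight, and U_{ω^♭} = U_ω.

Call ω *regular* if ω = ω^♭. If ω is regular, so is Cω^k for C ≥ 1 and k ∈ ℕ.

The next lemma is a form of a result of Haagerup and Przybyszewska [HP].

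**Lemma 1.** *There is a weight σ with ∫σ⁻¹ dx < ∞.*

*Proof.* Let V be a compact neighbourhood of e. Choose compact sets K₁, K₂, … whose interiors cover G, and nonempty finite sets S_j with VK_j ⊂ S_jV. Put c_j = 3^j|S_j| and

$$\sigma(x)=\min\{c_{j_1}\cdots c_{j_r}: r\ge0,\ x\in K_{j_1}\cdots K_{j_r}\}.$$

This is a weight with compact sublevel sets. Since K_{j₁}⋯K_{j_r} ⊂ S_{j₁}⋯S_{j_r}V, we get

$$\int\sigma^{-1}dx\le \operatorname{vol}(V)\sum_{r\ge0}\Big(\sum_{j\ge1}3^{-j}\Big)^r<\infty.\qquad∎$$

Let ℋ_ω be the space of holomorphic functions in L²(G, ω⁻²dx). The mean value inequality at e, translated to x, gives

$$\frac{|f(x)|^2}{\omega(x)^2}\le C_\omega\int_{xV}|f|^2\omega^{-2}\,dy. \tag{1}$$

So ℋ_ω is a Hilbert space, and f/ω tends to 0 at infinity for every f ∈ ℋ_ω. The inclusions ℋ_ω ⊂ E_ω ⊂ ℋ_{ωσ} are continuous.

The following lemma extends Akbarov's nuclearity theorem.

**Lemma 2.** *For every weight ω there are a weight w, functions e_j ∈ E_w and measurable functions k_j with Σ‖e_j‖_w < ∞ and ∫|k_j|ω dx ≤ 1, such that*

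$$F=\sum_j e_j\int Fk_j\,dx\qquad\text{for every Banach space }X\text{ and every }F\in E_\omega(X). \tag{2}$$

*Proof.* For any weight v and any orthonormal basis (f_j) of ℋ_v, inequality (1) gives Σ|f_j|² ≤ Cv². Hence the inclusion ℋ_v → ℋ_{vσ} is Hilbert–Schmidt.

Put w = ωσ³. The inclusion ℋ_{ωσ} → ℋ_w is then of trace class. Its singular value decomposition and (1) give an orthonormal basis (e_j) of ℋ_{ωσ} with Σ‖e_j‖_w < ∞.

Put k_j = ē_j(ωσ)⁻². Then (2) is the orthonormal expansion when X = ℂ, and the general case follows by applying functionals. By Cauchy–Schwarz, ∫|k_j|ω dx ≤ ‖σ⁻¹‖_{L²}. It remains to rescale e_j and k_j by this constant. ∎

Let B be a commutative Banach algebra and Φ: E → B a bounded linear map. Suppose F = Σf_i b_i, where b_i ∈ B and Σ‖f_i‖_ω‖b_i‖ < ∞. Expanding each f_i by (2) gives

$$\sum_i\Phi(f_i)b_i=\sum_j\Phi(e_j)\int Fk_j\,dx. \tag{3}$$

Every F ∈ E(B) has such a presentation, by Lemma 2. Any two presentations converge absolutely for a common weight. So the left side of (3) depends only on F, and we denote it by Φ(F).

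By (2), the right side of (3) equals Φ(F) for all F ∈ E_ω(B). We have thus obtained the unique B-linear extension of Φ that has finite norm ‖Φ‖_ω on every E_ω(B). Multiplying presentations shows that the extension of a homomorphism is a homomorphism.

Let 𝒟(B) be the space of these maps Φ, and define

$$(R_\Phi F)(x)=\Phi(F(x\,\cdot))=\sum_j\Phi(e_j)\int F(xy)k_j(y)\,dy,\qquad F\in E_\omega(B). \tag{4}$$

The last expression is holomorphic in x. Since ‖F(x·)‖_ω ≤ ω(x)‖F‖_ω, the operator R_Φ preserves E_ω(B). Its norm there satisfies ‖R_Φ‖ ≤ ‖Φ‖_ω ≤ ω(e)‖R_Φ‖.

Put Φ∗Ψ = Φ∘R_Ψ. Since R_Ψ commutes with left translations, R_{Φ∗Ψ} = R_Φ R_Ψ. So 𝒟(B) is an associative algebra, complete for the submultiplicative seminorms ‖·‖_ω. Its unit is the evaluation ε = δ_e, and δ_x∗δ_y = δ_{xy}. By (3), composition with a character of B is a homomorphism 𝒟(B) → 𝒟(ℂ).

**Lemma 3.** *The bounded homomorphisms E → B form a group under ∗.*

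*Proof.* If Ψ is multiplicative, so is R_Ψ. Hence the homomorphisms form a monoid, and it suffices to find left inverses.

Given a homomorphism Φ, put Φ′(f) = Φ(x ↦ f(x⁻¹)). For f ∈ E_ω, formula (2) gives f(x⁻¹y) = Σa_j(x)e_j(y), where each a_j is holomorphic and |a_j(x)| ≤ ‖f‖_ω ω(x⁻¹). Therefore

$$(\Phi'*\Phi)(f)=\sum_j\Phi(a_j)\Phi(e_j)=\Phi\Big(\sum_j a_je_j\Big)=f(e).\qquad∎$$

## 3. Characters are points

We use two standard L² theorems on a Stein open subset Y ⊂ G. They are the theorems for (n,0)- and (n,1)-forms, written with our invariant n-form, so no curvature term appears. Both are trivial when n = 0.

**Hörmander's theorem** (in the form of [D]). Let ψ be psh on Y. Let v be a smooth ∂̄-closed (0,1)-form with compact support, near which ψ is bounded and strictly psh. Then v = ∂̄s for a smooth function s with ∫_Y |s|²e^{−ψ}dx < ∞.

**Skoda's theorem** ([S], [D]). Let ψ be psh on Y, let p > n, and let g: Y → ℂ^p∖{0} be holomorphic. If u ∈ 𝒪(Y) and the right side below is finite, then u = Σg_jh_j for a holomorphic h: Y → ℂ^p with

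$$\int_Y|h|^2|g|^{-4n}e^{-\psi}dx\le2\int_Y|u|^2|g|^{-4n-2}e^{-\psi}dx .$$

It is essential below that this estimate does not depend on p.

**Lemma 4.** *Let G be Stein, let φ and ω be as in Theorem B(v), and let P ⊂ G be finite. For some k, functions in ℋ_{ω^k} attain arbitrary 1-jets at the points of P.*

*Proof.* The function ψ₀(x) = Σ_{a∈P} φ(a⁻¹x) is psh. It is strictly psh on small disjoint coordinate balls around the points a ∈ P. Let ζ_a be coordinates centred at a, and let θ_a be a cutoff function in that ball, equal to 1 near a.

For large M the function

$$\psi=M\psi_0+(n+1)\sum_a\theta_a\log|\zeta_a|^2$$

is psh, and it is strictly psh near the supports of the θ_a. Also ψ ≤ C + 2k log ω for some C and k.

Let u₀ = Σθ_a p_a, where p_a is the affine function of ζ_a with the prescribed jet. Solve ∂̄s = ∂̄u₀ by Hörmander's theorem. Near each a the function s is holomorphic and |s|²|ζ_a|^{−2n−2} is integrable, so its 1-jet at a vanishes. Thus u₀ − s is the required function. ∎

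In the rest of this section and in Section 4 we assume:

> (★) G is Stein, and some z₁, …, zₙ ∈ E are local coordinates at e.

Then φ = log(1 + Σ|z_i|²) satisfies the hypothesis of Lemma 4 with a regular weight. Consequently:

$$E\text{ separates points, and }\mathcal H_\omega\neq0\text{ for some regular weight }\omega. \tag{5}$$

By translation, E also contains local coordinates at every point.

**Proposition 5.** *Assume (★).*

*(a) Every bounded character of E is δ_x for some x ∈ G.*

*(b) A subset of G on which every regular weight is bounded is relatively compact.*

*(c) Let d be a bounded functional on E with d(fg) = d(f)g(e) + f(e)d(g). Then d(f) = (Xf)(e) for some X ∈ Lie G.*

*Proof.* Fix ω as in (5).

(a) Let χ be a bounded character. By Lemma 3, R_χ is injective. So for 0 ≠ u ∈ ℋ_ω there is an x with χ(u(x·)) ≠ 0. Since ℋ_ω is invariant under left translations,

$$\chi(u)=1\quad\text{for some }u\in\mathcal H_\omega. \tag{6}$$

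Take w and e_j from Lemma 2. Given a finite set S ⊂ E, let g = (g_j) be a list of the functions

$$u-1,\qquad f-\chi(f)\ \ (f\in S),\qquad \|e_j\|_w^{-1/2}\,(e_j-\chi(e_j))\ \ (j\ge1),$$

padded with zeros if it is finite. All the g_j lie in ker χ, and Σ‖g_j‖²_v ≤ 1 for some weight v. In particular |g| = (Σ|g_j|²)^{1/2} is continuous and at most v.

Regularity of ω, formula (2) and Cauchy–Schwarz give

$$\omega\le\sum_j|e_j|\le C(1+|g|).$$

On the closed set {|g| ≤ 1/2}, therefore, ω is bounded and |u| ≥ 1/2. Since u/ω tends to 0 at infinity, this set is compact.

We claim that g has a zero. Otherwise |g| ≥ c > 0 on G. Exhaust G by relatively compact Stein open sets Y_m. For each m, choose a finite initial segment of g, of length greater than n, whose norm is at least c/2 on Y_m.

Apply Skoda's theorem to this segment with ψ = 2 log ω. The norm of the segment is at most |g|. So we obtain finitely supported sequences h^{(m)} of holomorphic functions on Y_m with

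$$\sum_jg_jh_j^{(m)}=u,\qquad \int_{Y_m}|h^{(m)}|^2|g|^{-4n}\omega^{-2}dx\le2(c/2)^{-4n-2}\|u\|^2_{\mathcal H_\omega}.$$

The maps h^{(m)} are locally uniformly bounded in ℓ². By Montel's theorem, a subsequence converges locally uniformly in each coordinate, and hence weakly in ℓ² at each point. The limit h satisfies Σg_jh_j = u.

Put v′ = v^{2n}ω. Fatou's lemma gives Σ‖h_j‖²_{ℋ_{v′}} < ∞, and then (1) gives Σ‖h_j‖²_{v′} < ∞. Thus the series u = Σg_jh_j converges absolutely in E_{vv′}. Applying χ yields χ(u) = 0, contradicting (6). This proves the claim.

The zero sets of g, as S varies, form a downward directed family of nonempty compact sets. A point x of their intersection satisfies χ = δ_x.

(b) Suppose x_m → ∞ and every regular weight is bounded on the sequence (x_m). The limit of δ_{x_m} along a free ultrafilter is a bounded character. It vanishes on ℋ_ω by (1), contradicting (6).

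(c) The operator R_d is a derivation of E and is bounded on every E_v. By Leibniz's rule, exp(tR_d) is multiplicative. So exp(td) ∈ 𝒟(ℂ) is a bounded character.

By (a) and (5), exp(td) = δ_{γ(t)} for a homomorphism γ: ℝ → G. By (b), γ maps bounded intervals into compact sets. The functions f∘γ with f ∈ E are continuous, and E separates points, so γ is continuous. Hence γ(t) = exp(tX) for some X ∈ Lie G. Differentiate at t = 0. ∎

**Lemma 6.** *Assume (★). Every compact K ⊂ G has an open neighbourhood W that some f ∈ E^m maps biholomorphically onto a closed submanifold of the unit polydisc. Moreover, E is dense in 𝒪(G).*

*Proof.* The hull

$$\widehat K=\{x:|f(x)|\le\sup\nolimits_K|f|\text{ for all }f\in E\}$$

is closed, and every regular weight is bounded on it. By Proposition 5(b) it is compact. The rest is the Oka–Weil argument.

Take a relatively compact open neighbourhood Y of K̂. Choose finitely many f_j ∈ E with max|f_j| < 1 on K and max|f_j| > 1 on ∂Y. Add finitely many functions from E, of modulus less than 1 on Ȳ, that give an injective immersion on Ȳ. On W = {x ∈ Y : max|f_j(x)| < 1}, the resulting map f is a proper embedding into the polydisc.

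By Cartan's Theorem B, holomorphic functions on f(W) extend to the polydisc. So every function in 𝒪(G) is a uniform limit on K of polynomials in the f_j. ∎

## 4. Homomorphisms into Banach algebras

**Proposition 7.** *Assume (★). Every bounded homomorphism Φ from E to a Banach algebra B is continuous for the compact-open topology.*

*Proof.* Replacing B by the closure of Φ(E), we may assume that B is commutative.

*Step 1: agreement modulo the radical.* For each character τ of B, Proposition 5(a) gives τΦ = δ_{x(τ)}. For every regular weight ω we have ω(x(τ)) ≤ ‖Φ‖_ω. By Proposition 5(b), all the points x(τ) lie in a compact set K.

Take W and f = (f₁, …, f_m) from Lemma 6. By the Docquier–Grauert theorem [DG], there are an open set U ⊃ f(W) in ℂ^m and a holomorphic map r: U → W with r∘f = id_W.

The joint spectrum of a = (Φ(f₁), …, Φ(f_m)) consists of the points f(x(τ)), so it lies in U. The holomorphic functional calculus gives a continuous homomorphism

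$$\Psi:\mathcal O(G)\to B,\qquad\Psi(g)=(g\circ r)(a),$$

and τΨ = δ_{x(τ)} for every τ.

By Lemma 3 we can write Φ = Ψ∗Θ with Θ a bounded homomorphism. Then τΘ = ε for every τ. Hence T = Θ − ε maps E into the radical of B.

*Step 2: R_T is quasinilpotent on every E_ω(B).* By (4), R_T = Σr_jM_j, where the M_j are B-linear contractions. The elements r_j = T(e_j) are quasinilpotent, and Σ‖r_j‖ < ∞.

Given η > 0, choose l ≥ 1 with Σ_{j>l}‖r_j‖ < η. Then choose C ≥ 1 with ‖r_j^s‖ ≤ C(η/l)^s for all j ≤ l and s ≥ 0. Since B is commutative,

$$\|R_T^k\|\le\sum_{j_1,\dots,j_k}\|r_{j_1}\cdots r_{j_k}\|\le C^l(2\eta)^k .$$

*Step 3: the logarithm of Θ is a derivation.* By Step 2, the series D = Σ_{k≥1}(−1)^{k+1}T^{∗k}/k converges in 𝒟(B). We have exp D = Θ, and R_D is quasinilpotent on every E_ω(B). Hence, for f, g ∈ E, the B-valued entire function

$$t\mapsto \exp(tD)(fg)-\exp(tD)(f)\,\exp(tD)(g)$$

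is O(e^{η|t|}) for every η > 0. It vanishes at each positive integer k, since Θ^{∗k} is a homomorphism. By Jensen's formula, a nonzero function of this growth has o(R) zeros in |t| ≤ R. So the function vanishes identically.

Differentiating at t = 0 gives D(fg) = D(f)g(e) + f(e)D(g).

*Step 4: continuity.* Let X₁, …, Xₙ be the left-invariant holomorphic vector fields with (X_i z_j)(e) = δ_{ij}, and put b_i = D(z_i). Applying Proposition 5(c) to λ∘D for each λ ∈ B′ gives

$$D(f)=\sum_i(X_if)(e)\,b_i,\qquad\text{so}\qquad R_Df=\sum_i(X_if)\,b_i .$$

For f ∈ E_ω write the Taylor expansion

$$f\Big(x\exp\sum_i t_iX_i\Big)=\sum_k\frac1{k!}\Big(\Big(\sum_i t_iX_i\Big)^kf\Big)(x)=\sum_\alpha f_\alpha(x)\,t^\alpha .$$

Fix ρ > max‖b_i‖, and let Q be the compact set {exp Σt_iX_i : |t_i| ≤ ρ}. Cauchy's inequalities give

$$|f_\alpha(x)|\le\rho^{-|\alpha|}\sup\nolimits_{xQ}|f| . \tag{7}$$

In particular Σ‖f_α‖_ω‖b^α‖ < ∞. Since R_D is B-linear and the b_i commute, R_Θf = exp(R_D)f = Σf_α b^α. Therefore

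$$\Phi(f)=\Psi(R_\Theta f)=\sum_\alpha\Psi(f_\alpha)\,b^\alpha .$$

As Ψ is continuous on 𝒪(G), we have ‖Ψ(g)‖ ≤ C sup_L|g| for some compact set L. By (7), ‖Φ(f)‖ ≤ C′ sup_{LQ}|f|, where C′, L and Q do not depend on f or ω. ∎

## 5. Proofs of Theorems A and B

We now drop (★).

The formula π_ω(x)f = f(x⁻¹·) defines a representation on ℋ_ω with ‖π_ω(x)‖ ≤ ω(x⁻¹). It is holomorphic, because it is locally bounded and is holomorphic when tested against point evaluations, which span a dense subspace of the dual.

Every f ∈ E belongs to some ℋ_ω. Conversely, the matrix coefficients of any holomorphic Banach space representation π belong to E, with weight max(1, ‖π(x)‖). It follows that

$$N=\{x\in G:f(x)=f(e)\text{ for all }f\in E\}.$$

### Proof of Theorem A

*Parts (a) and (b).* By translation invariance of E, the cosets of the closed normal subgroup N are exactly the common level sets of the functions in E.

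If (Xf)(e) = 0 for all f ∈ E, then Xf = 0 for all f ∈ E, again by translation. Hence

$$\operatorname{Lie}N=\{X:(Xf)(e)=0\text{ for all }f\in E\}. \tag{8}$$

So N is a complex subgroup.

Let M be either N or its identity component N₀. A weight ω on G gives the weight xM ↦ inf_{y∈M} ω(xy) on G/M, with the same set U_ω. Weights on G/M pull back to weights on G. Thus 𝒪_exp(G/M) = 𝒪_exp(G), with the same bounded maps.

The group G/N is holomorphically separable, so it is Stein by the Matsushima–Morimoto theorem [MM]. Coverings of Stein manifolds are Stein, so G/N₀ is Stein. By (8), G/N₀ satisfies (★).

By (5), E separates the points of G/N₀, so N = N₀. Parts (a) and (b) now follow from Proposition 5, Lemma 6 and Proposition 7, applied to G/N.

*Part (c).* We first recall Akbarov's description of 𝒪(G)^•. The seminorms ‖ν‖_ω = sup{|ν(f)| : f ∈ U_ω} on 𝒪(G)′ are continuous and submultiplicative.

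Let p be any continuous submultiplicative seminorm on 𝒪(G)′. Then ω(x) = max(1, p(δ_x)) is a weight. Since 𝒪(G) is a reflexive space, every functional dominated by p is a holomorphic function, and this function lies in U_ω. By Hahn–Banach, p ≤ ‖·‖_ω.

So 𝒪(G)^• is the completion of 𝒪(G)′ for the seminorms ‖·‖_ω, and its dual is E. The map 𝒪(G)′ → 𝒪(G/N)′ has dense range and preserves these seminorms. Hence 𝒪(G)^• = 𝒪(G/N)^•.

Give E the strong dual topology. The sets U_ω are equicontinuous, hence bounded. The inclusion E → 𝒪(G/N) is continuous, being the transpose of an envelope map.

Every continuous submultiplicative seminorm on E defines a bounded homomorphism into a Banach algebra. By (b), the seminorm is continuous for the topology of 𝒪(G/N). Since E is dense in 𝒪(G/N), the envelope of E is 𝒪(G/N). ∎

### Proof of Theorem B

(i)⇔(ii). By Theorem A, the map 𝒪(G)^•• → 𝒪(G) is the pullback 𝒪(G/N) → 𝒪(G). Since G is Stein, this is an isomorphism exactly when N = {e}.

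(ii)⇒(iii). By (8), condition (★) holds. Take ω as in (5), a nonzero u ∈ ℋ_ω, and any weight w ≥ ωσ. We show that π_w is a proper map into the group of invertible operators.

Suppose x_m → ∞ and π_w(x_m) converges to an invertible operator T. Since U_ω is bounded in ℋ_w, the numbers

$$\omega(x_m^{-1})=\sup_{f\in U_\omega}|(\pi_w(x_m)f)(e)|$$

are bounded. By (1), u(x_m⁻¹y) → 0 for each y. So Tu = 0, a contradiction.

The kernel of π_w is therefore a compact analytic subset of a Stein manifold, hence finite. Since E separates points, we can enlarge w to make the kernel trivial. Then π_w is proper and injective, which gives (iii).

(iii)⇒(iv) is clear.

(iv)⇒(v). Choose matrix coefficients z₁, …, zₙ that are local coordinates at e, and put φ = log(1 + Σ|z_i|²).

(v)⇒(ii). By Lemma 4, E separates points. ∎

## 6. Proof of Theorem C

The argument is related to the classical fact that a norm-continuous representation of a compact group has finitely many isotypic components. See [C] for quantum versions of that fact.

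### The general statement

First, Ĥ is nuclear. On the free algebra with generators x₁, x₂, …, every submultiplicative seminorm is dominated by a multiple of a weighted ℓ¹ norm. In such a norm the word x_{i₁}⋯x_{i_k} has weight r_{i₁}⋯r_{i_k}.

Replacing r_i by 3^i r_i gives summable ratios of weights, so this topology is nuclear by the Grothendieck–Pietsch criterion. Nuclearity passes to quotients and completions, and hence to Ĥ.

Let h be the given integral, so that Σx₍₁₎h(x₍₂₎) = h(x)1. In a Hopf algebra with a nonzero integral, the antipode S is bijective and the form (x,a) ↦ h(xa) is nondegenerate [DNR, Chapter 5].

By hypothesis, the functionals h_a(x) = h(xa), for a ∈ H, belong to Ĥ′. They separate the points of H, so the continuous inclusion Ĥ′ → H\* has dense range. Invariance of h gives

$$\sum x_{(1)}h(x_{(2)}a)=\sum x_{(1)}a_{(2)}S^{-1}(a_{(1)})\,h(x_{(2)}a_{(3)})=\sum S^{-1}(a_{(1)})\,h(xa_{(2)}).$$

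Therefore

$$\xi*h_a=\sum\xi(S^{-1}a_{(1)})\,h_{a_{(2)}}\qquad(\xi\in H^*). \tag{9}$$

Let ρ: Ĥ′ → B be a continuous homomorphism into a Banach algebra. It remains to show that ρ is continuous for the topology of H\*.

Since Ĥ is complete and nuclear, the kernel theorem [T, Chapter 50] gives u ∈ B ⊗̂ Ĥ with ρ(ξ) = (id⊗ξ)(u). As ρ is a unital homomorphism, (id⊗Δ)u = u₁₂u₁₃ and (id⊗ε)u = 1. The antipode axiom then shows that u is invertible, with inverse (id⊗S)u.

Choose a₀ ∈ H with h(a₀) = 1. The continuous map v ↦ (id⊗h)(uv) sends u⁻¹(1⊗a₀) to 1. Since B⊗H is dense in B ⊗̂ Ĥ, there is a finite sum v = Σb_j⊗a_j ∈ B⊗H such that

$$c=(\mathrm{id}\otimes h)(uv)=\sum_j\rho(h_{a_j})\,b_j$$

is invertible.

By (9), there is a finite-dimensional subspace C ⊂ H such that ξ∗h_{a_j} = 0 for all j whenever ξ vanishes on C. For such ξ ∈ Ĥ′ we get ρ(ξ)c = 0, and so ρ(ξ) = 0. Thus ρ(ξ) depends only on the restriction of ξ to C. This proves that Ĥ′ → H\* is an envelope.

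### Compact quantum groups

The Haar state of a compact quantum group is a nonzero integral on its Hopf algebra of matrix coefficients [W]. It is dominated by the C\*-norm. This proves (a).

### Drinfeld–Jimbo quantum groups

Call a functional *admissible* if it is dominated by a submultiplicative seminorm. Admissibility is preserved by pullback along algebra homomorphisms. It is also preserved by convolution, by the projective tensor product of seminorms.

Since ℂ_{1/q}[G] ≅ ℂ_q[G]^{op}, we may assume |q| ≥ 1.

For real q > 1, the formula of Reshetikhin and Yakimov [RY, Sections 4.2 and 5.2] says that the Haar integral is a nonzero multiple of

$$h=\varphi_1*\cdots*\varphi_l*h_T .$$

Here l is the number of positive roots, and h_T is integration over the compact maximal torus, which is admissible for every q. Each φ_s is the restriction to a simple-root quantum SL₂, followed by the functional

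$$\varphi(a)=\sum_{k\ge0}p^{mk}\langle\pi(a)e_k,e_k\rangle,\qquad p=q^{-d}. \tag{10}$$

The positive integers m and d depend on s but not on q. After a rescaling of the basis of ℓ², which does not change diagonal entries, π is given by

$$\pi(c_{11})e_k=(1-p^{2k})e_{k-1},\qquad \pi(c_{22})e_k=e_{k+1},$$
$$\pi(c_{12})e_k=p^{k+1}e_k,\qquad \pi(c_{21})e_k=-p^ke_k .$$

Let a be a word of length r in the generators c_{ij}. The k-th diagonal entry of π(a) is Σ_{j=0}^{2r} P_{a,j}(p)p^{jk}. Here the P_{a,j} are Laurent polynomials independent of k, and the absolute values of all their coefficients sum to at most 2^r. Thus

$$\varphi(a)=\sum_{j=0}^{2r}\frac{P_{a,j}(p)}{1-p^{m+j}} . \tag{11}$$

The Hopf algebra ℂ_q[G] and the restriction maps are specializations of forms that are free over the ring ℂ[q^{±1}, (1−q^j)⁻¹ : j ≥ 1], with q an indeterminate [L]. Formula (11) has values in this ring.

An identity in this ring that holds for all real q > 1 holds identically. Hence (11) defines a linear functional, and h is a left integral, for every q that is not a root of unity. Moreover h(1) is a product of factors (1−p^m)⁻¹, so h ≠ 0.

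If |q| > 1, the formulas for π still define a representation by bounded operators, and (10) still holds. So φ is dominated by a multiple of the seminorm ‖π(·)‖.

If |q| = 1 and |1−q^j| ≥ c^j for some c > 0 and all j ≥ 1, then (11) gives |φ(a)| ≤ C^{r+1} for words of length r. So φ is dominated by a multiple of the quotient of a weighted ℓ¹ norm on the free algebra.

In both cases every φ_s is admissible, and hence so is h. This proves (b). ∎

## References

[Ak1] S. S. Akbarov, *Holomorphic functions of exponential type and duality for Stein groups with algebraic connected component of identity*, J. Math. Sci. 162 (2009); arXiv:0806.3205.

[Ak2] S. S. Akbarov, *Holomorphic duality for countable discrete groups*, arXiv:2009.03372.

[Ar1] O. Yu. Aristov, *Holomorphic functions of exponential type on connected complex Lie groups*, J. Lie Theory 29 (2019); arXiv:1903.08080.

[Ar2] O. Yu. Aristov, *On holomorphic reflexivity conditions for complex Lie groups*, Proc. Edinb. Math. Soc. 64 (2021); arXiv:2002.03617.

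[Ar3] O. Yu. Aristov, *Holomorphic reflexivity for locally finite and profinite groups: the abelian and general cases*, arXiv:2112.14841.

[Ar4] O. Yu. Aristov, *The structure of the linearizer of a connected complex Lie group*, arXiv:2203.04145.

[B] G. M. Bergman, *Generating infinite symmetric groups*, Bull. London Math. Soc. 38 (2006).

[BFGP] P. Bonneau, M. Flato, M. Gerstenhaber, G. Pinczon, *The hidden group structure of quantum groups: strong duality, rigidity and preferred deformations*, Comm. Math. Phys. 161 (1994).

[C] A. Chirvasitu, *Spectral finiteness, quantum norm continuity and classical points*, arXiv:2603.12090.

[D] J.-P. Demailly, *Estimations L² pour l'opérateur ∂̄ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. ENS 15 (1982).

[DG] F. Docquier, H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960).

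[DNR] S. Dăscălescu, C. Năstăsescu, Ş. Raianu, *Hopf Algebras: An Introduction*, Dekker, 2001.

[H] L. Hörmander, *Generators for some rings of analytic functions*, Bull. Amer. Math. Soc. 73 (1967).

[HP] U. Haagerup, A. Przybyszewska, *Proper metrics on locally compact groups, and proper affine isometric actions on Banach spaces*, preprint, 2006.

[L] G. Lusztig, *Study of a Z-form of the coordinate ring of a reductive group*, J. Amer. Math. Soc. 22 (2009); arXiv:0709.1286.

[MM] Y. Matsushima, A. Morimoto, *Sur certains espaces fibrés holomorphes sur une variété de Stein*, Bull. Soc. Math. France 88 (1960).

[P] A. Yu. Pirkovskii, *Stably flat completions of universal enveloping algebras*, Dissertationes Math. 441 (2006).

[RY] N. Reshetikhin, M. Yakimov, *Quantum invariant measures*, Comm. Math. Phys. 224 (2001); arXiv:math/0101048.

[S] H. Skoda, *Morphismes surjectifs de fibrés vectoriels semi-positifs*, Ann. Sci. ENS 11 (1978).

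[T] F. Trèves, *Topological Vector Spaces, Distributions and Kernels*, Academic Press, 1967.

[W] S. L. Woronowicz, *Compact quantum groups*, in Symétries quantiques (Les Houches 1995), North-Holland, 1998.
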